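\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathbf{K}}
\def\x{\mathbf{x}}
\def\w{\mathbf{w}}
\def\ba{\mathbf{a}}
\def\psd{{\rm Psd}}
\def\cl{{\rm cl}_\w}

\begin{document}

\title[The $\K$-moment problem via extreme points]{The $\K$-moment problem for continuous linear functionals via extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K\subseteq\R^n$ be the set, compact or not, on which a quadratic module $Q\subseteq\R[\x]$ is nonnegative. Lasserre proved that, for a factorially weighted $\ell_1$-norm, every continuous linear functional nonnegative on $Q$ is given by a measure on $\K$, and that $Q$ is dense in the cone of polynomials nonnegative on $\K$. We give a short proof which uses no operator theory, no determinacy criterion, no Positivstellensatz and no earlier solution of a moment problem. Multiplication by $(1\pm\sin tx_i)/2$ splits a positive functional into two positive parts. This forces the extreme functionals to be multiples of evaluations at points of $\K$, and the Krein--Milman theorem then gives the measure and its support together. We also recover Lasserre's canonical projections and his Positivstellensatz.
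\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the relation between the cone $\psd(\K)$ of polynomials nonnegative on a set $\K=\{g_1\geq0,\ldots,g_m\geq0\}\subseteq\R^n$ and two of its subcones, the {\it quadratic module} $Q(g)$ and the {\it preordering} $P(g)$, whose truncations are accessible to semidefinite programming. In dual terms, one asks whether a linear functional nonnegative on one of these subcones is integration against a measure on $\K$.

The answer is yes for $P(g)$ if $\K$ is compact (Schm\"udgen \cite{schmudgen}) and for $Q(g)$ if it is Archimedean (Putinar \cite{putinar}). For unbounded $\K$ it is often no; see Powers and Scheiderer \cite{powers}. Lasserre \cite{lasserre} introduced a weighted $\ell_1$-norm $\ell_\w$ for which all hypotheses on $\K$ can be dropped. His main result \cite[Theorems 3.2 and 3.3]{lasserre} is that (a) an $\ell_\w$-continuous functional has a representing measure on $\K$ if and only if it is nonnegative on $Q(g)$, and (b) both $Q(g)$ and $P(g)$ have $\ell_\w$-closure $\psd(\K)$.

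The proofs we know have two stages. The first produces a measure on $\R^n$ from Nussbaum's theorem \cite{nussbaum}, whose classical proof rests on quasi-analytic vectors and the spectral theorem for strongly commuting self-adjoint operators. The second uses determinacy to locate the support. This is the route taken in \cite{lasserre}; see also Schm\"udgen \cite[Theorems 14.19 and 14.25]{book}. Marshall \cite{marshall1,marshall2} avoids the operators and obtains more general results. He relies instead on a representation theorem for the localization of $\R[\x]$ at $\prod_i(1+x_i^2)$, and on the $L^s$-density theorem of Berg and Christensen \cite{bc}. For $\K=\R^n$, Klep, Magron and Sch\"otz \cite{kms} recently gave a short proof of the associated Positivstellensatz, again by quoting Nussbaum's theorem. Their second, constructive proof needs larger perturbations than those corresponding to $\ell_\w$.

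We return to an older method. For bounded positive definite functions on a semigroup, one shows that extreme points are multiplicative and applies the Krein--Milman theorem; see Berg, Christensen and Ressel \cite[Chapter 4]{bcr}. Choquet's {\it caps} (see Phelps \cite{phelps}) adapt such arguments to cones without a compact base. In the unbounded case, the closest work known to us is that of Sch\"otz \cite{schoetz}. He proves that pure states are characters under a growth condition ensuring essential self-adjointness, and he points out that the Krein--Milman theorem can then supply characters.

\medskip
{\bf Contribution.} We give a new proof of (a) and (b), valid for every quadratic module, finitely generated or not.

$\bullet$ The main step is an elementary reason why an extreme functional $L$ is multiplicative up to a factor. In the bounded case one splits $L$ by means of $1\pm tx_i$. These polynomials may change sign on an unbounded $\K$, but the functions $1\pm\sin tx_i$ do not, and they agree with them to first order in $t$. The moment bounds allow us to sum the sine series for small $t$, as with Nelson's analytic vectors \cite{nelson}. Since only the coefficient of $t$ is used, no continuation to large $t$ is needed. To our knowledge this use of the sine is new.

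$\bullet$ The second stage of the earlier proofs disappears, because a point evaluation that is nonnegative on the quadratic module is evaluation at a point of $\K$.

$\bullet$ The only outside results used are the Krein--Milman, Hahn--Banach, Tychonoff, Banach--Alaoglu and Riesz representation theorems, and the fact that a nonnegative polynomial in one variable is a sum of squares.

\medskip
The whole proof is in Sections 2 and 3. The rest is supplementary. Section 4 derives the canonical projections and the Positivstellensatz of \cite{lasserre} without semidefinite duality. The Appendix shows that the method also reaches the version of (a) under Carleman's condition, if the classical one-variable theorem is granted.

\section{Notation and preliminary results}

\subsection{Notation and definitions}
Let $\R[\x]=\R[x_1,\ldots,x_n]$ and let $\Sigma[\x]$ be its cone of sums of squares. A {\it quadratic module} is a set $Q\subseteq\R[\x]$ with $1\in Q$, $Q+Q\subseteq Q$ and $\Sigma[\x]\,Q\subseteq Q$. We fix one and put
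\[\K:=\{\ba\in\R^n\,:\,q(\ba)\geq0\ \mbox{ for all }q\in Q\}.\]
The main examples are
\[Q(g)=\sum_{j=0}^m\Sigma[\x]\,g_j,\qquad P(g)=\sum_{J\subseteq\{1,\ldots,m\}}\Sigma[\x]\,g_J,\]
where $g_0=1$ and $g_J=\prod_{j\in J}g_j$. For both, $\K=\{g_1\geq0,\ldots,g_m\geq0\}$.

The $\ell_\w$-norm of $f=\sum_\alpha f_\alpha\x^\alpha$ is
\[\Vert f\Vert_\w:=\sum_\alpha w_\alpha\vert f_\alpha\vert,\qquad w_\alpha:=(2\lceil\vert\alpha\vert/2\rceil)!,\]
and $\cl$ denotes closure for this norm. Thus a linear functional $L$ is $\ell_\w$-continuous exactly when, for some $M$,
\begin{equation}\label{continuous}
\vert L(\x^\alpha)\vert\leq M\,w_\alpha\qquad\mbox{for all }\alpha\in\N^n.
\end{equation}
A {\it representing measure} for $L$ is a finite positive Borel measure $\mu$ for which every polynomial $p$ is integrable, with $L(p)=\int p\,d\mu$. We write $\delta_\ba$ for the functional $p\mapsto p(\ba)$.

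\subsection*{The dual cone and its cap}
Let $Q^*$ be the cone of all linear functionals nonnegative on $Q$. As $Q$ contains the squares, every $L\in Q^*$ satisfies the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
L(ph)^2\leq L(p^2)\,L(h^2),\qquad p,h\in\R[\x].
\end{equation}
In particular $L(1)>0$ unless $L=0$. Define
\[\Theta(\x):=\sum_{i=1}^n\cosh\frac{x_i}{2},\qquad
\rho(L):=\sum_{i=1}^n\sum_{k=0}^\infty\frac{L(x_i^{2k})}{4^k\,(2k)!}\in[0,\infty]\quad(L\in Q^*),\]
so that $\rho(L)$ is $L$ applied to $\Theta$ term by term. All terms are nonnegative. Hence $\rho$ is additive and positively homogeneous on $Q^*$, and $\rho(L)\geq L(1)>0$ for $L\neq0$. We work with the convex set
\[C:=\{L\in Q^*\,:\,\rho(L)\leq1\},\]
viewed through $L\mapsto(L(\x^\alpha))_\alpha$ as a subset of the locally convex space $\R^{\N^n}$ with the product topology.

\begin{lem}\label{compact}
The set $C$ is compact.
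\end{lem}
\begin{proof}
It is closed, being defined by the conditions that $L(q)\geq0$ for $q\in Q$ and that each partial sum of $\rho(L)$ is at most $1$. By Tychonoff's theorem it remains to bound each coordinate on $C$. For $L(1)$ and $L(x_i^{2k})$ this follows from $\rho(L)\leq1$. A monomial in $x_1,\ldots,x_i$ has the form $x_i^kh$ with $h$ a monomial in $x_1,\ldots,x_{i-1}$, and $L(x_i^kh)^2\leq L(x_i^{2k})L(h^2)$. Induction on $i$ finishes the proof. (The same induction appears in \cite[Section 3]{kms}.)
\end{proof}

\subsection{A preliminary result on extreme points}
The next lemma makes sense of multiplying a functional by $1\pm\sin tx_i$.

\begin{lem}\label{sine}
Let $L\in C$, $1\leq i\leq n$ and $\vert t\vert<1/4$. Then the series
\[S_t(p):=\sum_{k=0}^\infty\frac{(-1)^k\,t^{2k+1}}{(2k+1)!}\,L(x_i^{2k+1}p)\]
converges for every $p\in\R[\x]$, and $L\pm S_t\in Q^*$.
\end{lem}
\begin{proof}
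We have $L(x_i^{2k})\leq4^k(2k)!\leq16^k(k!)^2$, so (\ref{cs}) gives
\begin{equation}\label{bound}
\vert L(x_i^kp)\vert\leq4^k\,k!\,L(p^2)^{1/2},\qquad k\in\N.
\end{equation}
This proves convergence. Let $s_N$ be the Taylor polynomial of the sine of degree $2N-1$. By Taylor's formula,
\[1\pm s_N(u)+\frac{u^{2N}}{(2N)!}\,\geq\,1\pm\sin u\,\geq\,0\qquad\mbox{for all }u\in\R.\]
The left-hand side is a nonnegative polynomial in one variable, hence a sum of squares. Substitute $u=tx_i$, multiply by $q\in Q$ and apply $L$:
\[L(q)\pm L\bigl(s_N(tx_i)\,q\bigr)+\frac{t^{2N}}{(2N)!}\,L(x_i^{2N}q)\,\geq\,0.\]
By (\ref{bound}) the last term is $O((4t)^{2N})$. Letting $N\to\infty$ gives $L(q)\pm S_t(q)\geq0$.
\end{proof}

\begin{prop}\label{extreme}
Every nonzero extreme point of $C$ equals $\delta_\ba/\Theta(\ba)$ for some $\ba\in\K$.
\end{prop}
\begin{proof}
Let $L\neq0$ be extreme. Then $\rho(L)=1$, since otherwise $L$ would lie strictly between the points $0$ and $L/\rho(L)$ of $C$. Moreover,
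\begin{equation}\label{ray}
L=L_1+L_2\ \mbox{ with }L_1,L_2\in Q^*\quad\Longrightarrow\quad L_1\in\R L.
\end{equation}
This is clear if $L_1$ or $L_2$ is zero. Otherwise the numbers $\rho(L_j)$ are positive with sum $1$, so $L$ is a proper convex combination of the points $L_j/\rho(L_j)\in C$, and both must equal $L$.

Fix $i$. By Lemma \ref{sine} we may apply (\ref{ray}) to $L=\frac12(L+S_t)+\frac12(L-S_t)$. Hence $S_t$ is a multiple of $L$, and so
\[L(1)\,S_t(p)=S_t(1)\,L(p),\qquad p\in\R[\x],\quad\vert t\vert<1/4.\]
Both sides are convergent power series in $t$. Comparing the coefficients of $t$,
\begin{equation}\label{mult}
L(1)\,L(x_ip)=L(x_i)\,L(p),\qquad p\in\R[\x].
\end{equation}
With $a_i:=L(x_i)/L(1)$ this reads $L(x_ip)=a_iL(p)$, for every $i$ and $p$. Therefore $L(\x^\alpha)=\ba^\alpha L(1)$ for all $\alpha$, that is, $L=L(1)\,\delta_\ba$. Finally, $L\in Q^*$ gives $\ba\in\K$, and $\rho(L)=1$ gives $L(1)=1/\Theta(\ba)$.
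\end{proof}

\section{The $\K$-moment problem for $\ell_\w$-continuous functionals}

\begin{thm}[Lasserre]\label{moment}
An $\ell_\w$-continuous linear functional $L$ on $\R[\x]$ has a representing measure on $\K$ if and only if it is nonnegative on $Q$.
\end{thm}
\begin{proof}
The condition is necessary because $Q\subseteq\psd(\K)$.

For the converse, let $\mathcal{M}$ be the set of positive Borel measures on $\K$ of mass at most $1$. By the Riesz and Banach--Alaoglu theorems, $\mathcal{M}$ is a weak-$*$ compact convex subset of the dual of $C_0(\K)$, the space of continuous functions on $\K$ vanishing at infinity. Since $p/\Theta\in C_0(\K)$ for every polynomial $p$, the formula
\[(T\nu)(p):=\int_\K\frac{p}{\Theta}\,d\nu\]
defines a continuous affine map $T:\mathcal{M}\to\R^{\N^n}$. Its image is compact and convex. It contains $0$ and every $\delta_\ba/\Theta(\ba)$ with $\ba\in\K$, hence all extreme points of $C$ by Proposition \ref{extreme}. By Lemma \ref{compact} and the Krein--Milman theorem, $C$ is the closed convex hull of its extreme points. Thus $C\subseteq T(\mathcal{M})$.

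Now let $L\in Q^*$ satisfy (\ref{continuous}); we may assume $L\neq0$. Then $0<\rho(L)\leq nM\sum_k4^{-k}<\infty$, so $L/\rho(L)=T\nu$ for some $\nu\in\mathcal{M}$. The measure $d\mu=\rho(L)\,\Theta^{-1}d\nu$ on $\K$ represents $L$.
\end{proof}

For $Q=Q(g)$, the theorem says that the $\ell_\w$-continuous $\K$-moment functionals are described by (\ref{continuous}) together with the inequalities $L(h^2g_j)\geq0$, where $h\in\R[\x]$ and $0\leq j\leq m$.

\subsection*{The $\ell_\w$-closure of a quadratic module}
Part (b) follows by separation, as in \cite{lasserre}.

\begin{thm}[Lasserre]\label{closure}
One has $\cl(Q)=\psd(\K)$. In particular, if $\K=\{g_1\geq0,\ldots,g_m\geq0\}$ then $\cl(Q(g))=\cl(P(g))=\psd(\K)$.
\end{thm}
\begin{proof}
Each $\delta_\ba$ is $\ell_\w$-continuous, because $\vert\ba^\alpha\vert\leq\Vert\ba\Vert_\infty^{\vert\alpha\vert}\leq e^{\Vert\ba\Vert_\infty}w_\alpha$. So $\psd(\K)$ is closed and contains $\cl(Q)$. If $f\notin\cl(Q)$, the Hahn--Banach theorem gives an $\ell_\w$-continuous $L\in Q^*$ with $L(f)<0$. By Theorem \ref{moment}, $\int_\K f\,d\mu<0$ for some positive measure $\mu$, whence $f\notin\psd(\K)$.
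\end{proof}

This completes the proof of (a) and (b).

\begin{rem}
The support criterion \cite[Theorem 2.2]{lasserre}, on which the original proof depends, now comes out as a consequence. Suppose that a positive measure $\mu$ on $\R^n$ satisfies $\int x_i^{2k}d\mu\leq M(2k)!$ for all $i,k$, and $\int h^2f\,d\mu\geq0$ for all $h\in\R[\x]$. The proof of Theorem \ref{moment} used continuity only through $\rho(L)<\infty$. Applied to $Q=\Sigma[\x]+\Sigma[\x]f$, it yields a measure on $\{f\geq0\}$ with the same moments as $\mu$. Both measures integrate $\Theta$, so their Fourier transforms are real analytic on $\R^n$, with the same Taylor series at $0$. Hence the measures coincide, and $f\geq0$ on the support of $\mu$.
\end{rem}

\section{Canonical $\ell_\w$-projections and a Positivstellensatz}

Let $D_d$ be the cone of polynomials
\[r_\lambda:=\lambda_0+\sum_{i=1}^n\sum_{k=1}^d\lambda_{ik}\,\frac{x_i^{2k}}{(2k)!},\qquad\lambda\geq0,\]
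and note that $\Vert r_\lambda\Vert_\w=\lambda_0+\sum_{i,k}\lambda_{ik}$. Write $p\preceq q$ when $q-p\in\Sigma[\x]$. The following lemma is a variant of Hurwitz's sum of squares form of the arithmetic-geometric mean inequality \cite{hurwitz}. It is dual to the moment estimate used in \cite[Section 4]{lasserre}.

\begin{lem}\label{major}
If $\deg r\leq2d$, there is $r_\lambda\in D_d$ with $r\preceq r_\lambda$ and $\Vert r_\lambda\Vert_\w\leq\Vert r\Vert_\w$.
\end{lem}
\begin{proof}
Working term by term, we may assume $r=\pm\x^\alpha$. Let $k=\lceil\vert\alpha\vert/2\rceil$ and write $\alpha=\beta+\gamma$ with $\vert\beta\vert,\vert\gamma\vert\leq k$. Then $r\preceq\frac12(\x^{2\beta}+\x^{2\gamma})$. Next, if $i\neq j$, $a,b\geq1$ and $h$ is a monomial in the variables other than $x_i,x_j$, then
\[x_i^{2a}x_j^{2b}\,h^2\,\preceq\,\frac{a}{a+b}\,x_i^{2a+2b}\,h^2+\frac{b}{a+b}\,x_j^{2a+2b}\,h^2.\]
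Indeed, the difference is $h^2$ times a nonnegative binary form, and such a form is a sum of squares. This step keeps the degree and lowers the number of variables in each monomial. Repeating it, we majorize $r$ by a convex combination of monomials $x_i^{2l}$ with $0\leq l\leq k$. Each of these has norm at most $(2k)!=w_\alpha$.
\end{proof}

\subsection{Projections onto $P_d(g)$ and $Q_d(g)$}
Discard any $g_j$ that is the zero polynomial. Let $P_d(g)$ consist of the sums $\sum_J\sigma_Jg_J$ with $\sigma_J\in\Sigma[\x]$ and $\deg\sigma_Jg_J\leq2d$, and define $Q_d(g)$ likewise.

\begin{thm}[{\cite[Theorem 4.1]{lasserre}}]
Suppose that $\K=\{g_1\geq0,\ldots,g_m\geq0\}$ has nonempty interior and that $\deg f\leq2d$. Then some $\ell_\w$-nearest point to $f$ in $P_d(g)$ has the form $f+r_\lambda$ with $r_\lambda\in D_d$. Consequently $\lambda$ solves
\[\min_{\lambda\geq0}\,\Bigl\{\lambda_0+\sum_{i,k}\lambda_{ik}\,:\,f+r_\lambda\in P_d(g)\Bigr\},\]
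and the minimum is the distance from $f$ to $P_d(g)$. The same holds for $Q_d(g)$.
\end{thm}
\begin{proof}
We recall the standard proof that $P_d(g)$ is closed. By diagonalizing Gram matrices, each $h\in P_d(g)$ can be written as $\sum_J\sum_{l=1}^{s}h_{Jl}^2\,g_J$ with $s=\binom{n+d}{n}$ and all terms of degree at most $2d$. For a ball $B\subseteq\K$ we have $\int_Bh_{Jl}^2\,g_J\,d\x\leq\int_Bh\,d\x$, and the left-hand side is a positive definite quadratic form in $h_{Jl}$. So along a convergent sequence of $h$'s the $h_{Jl}$ stay bounded, and a subsequence gives a representation of the limit.

Hence a nearest point $h$ exists. Apply Lemma \ref{major} to $r=h-f$. Then $f+r_\lambda=h+(r_\lambda-r)$ lies in $P_d(g)$ and is no farther from $f$ than $h$ is. The proof for $Q_d(g)$ is identical.
\end{proof}

\subsection{A Positivstellensatz for arbitrary $\K$}
The next statement is proved in \cite{lasserre} when $\K$ has nonempty interior. That assumption is not needed here.

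\begin{cor}
A polynomial $f$ is nonnegative on $\K$ if and only if for each $\epsilon>0$ one can find $d$ with
\[f+\epsilon\,\theta_d\in Q,\qquad\mbox{where }\ \theta_d:=1+\sum_{i=1}^n\sum_{k=1}^d\frac{x_i^{2k}}{(2k)!}.\]
\end{cor}
\begin{proof}
If $f\in\psd(\K)$, Theorem \ref{closure} gives $q\in Q$ with $\Vert q-f\Vert_\w\leq\epsilon$. For $2d\geq\deg(q-f)$, Lemma \ref{major} gives $q-f\preceq r_\lambda\preceq\epsilon\,\theta_d$, so $f+\epsilon\,\theta_d\in q+\Sigma[\x]\subseteq Q$. Conversely, the condition implies $f(\ba)+\epsilon\sum_i\cosh a_i\geq0$ for all $\ba\in\K$ and $\epsilon>0$, whence $f(\ba)\geq0$.
\end{proof}

\section{Appendix: Carleman's condition}

In \cite[Theorem 14.25]{book}, Theorem \ref{moment} appears with continuity weakened to Carleman's condition. The same scheme proves this version if Lemma \ref{sine} is replaced by the one-variable theorem of Hamburger and Carleman (see \cite[Chapters 3 and 4]{book}): {\it a linear functional $\Lambda$ on $\R[u]$ which is nonnegative on squares and satisfies $\sum_{k\geq1}\Lambda(u^{2k})^{-1/2k}=\infty$ has exactly one representing measure on $\R$.} Nothing above depends on this appendix.

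\begin{thm}
If $L_0\in Q^*$ and $\sum_{k\geq1}L_0(x_i^{2k})^{-1/2k}=\infty$ for every $i$, then $L_0$ has a representing measure on $\K$.
\end{thm}
\begin{proof}
Assume $L_0(1)=1$. By the one-variable theorem, $c_{ik}:=L_0(x_i^{2k})^{1/2k}$ is the $L^{2k}$-norm of $u$ for a probability measure. So it is nondecreasing in $k$, and it vanishes for all $k$ or for none. Put $b_{ik}:=\max(k,c_{ik})$. Cauchy's condensation test gives $\sum_j\min(1,2^j/c_{i,2^j})=\infty$, and then $\sum_k1/b_{ik}=\infty$. By monotonicity, also $\sum_k1/b_{i,2k}=\infty$. Replace $\Theta$ with the entire function
\[1+\sum_{i=1}^n\sum_{k=1}^\infty\Bigl(\frac{x_i}{2b_{ik}}\Bigr)^{2k}\]
and define $\rho$ and $C$ accordingly. Then $\rho(L_0)<\infty$. The proofs of Lemma \ref{compact}, Proposition \ref{extreme} and Theorem \ref{moment} carry over, provided we deduce (\ref{mult}) from (\ref{ray}) for a nonzero extreme point $L$ of $C$.

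Fix $i$. For $q\in Q$, the functional $p\mapsto L(p(x_i)\,q)$ on $\R[u]$ is nonnegative on squares, and (\ref{cs}) gives $L(x_i^{2k}q)\leq L(q^2)^{1/2}(2b_{i,2k})^{2k}$. It therefore has a unique representing measure $\mu_q$. By uniqueness, $q\mapsto\mu_q$ is additive and positively homogeneous. Now $Q-Q=\R[\x]$, since $4p=(p+1)^2-(p-1)^2$. So for each Borel set $B\subseteq\R$ the map $q\mapsto\mu_q(B)$ extends to some $L_B\in Q^*$, and $L=L_B+L_{\R\setminus B}$. By (\ref{ray}), $L_B$ is a multiple of $L$. Hence $L(1)\,\mu_q=L(q)\,\mu_1$. Taking first moments gives (\ref{mult}) on $Q$, and thus on $\R[\x]$.
\end{proof}

\end{document}
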